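\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically optimal $k$-strong orientations\\ of dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Jackson and Thomassen from the 1980s states that every $2k$-strong digraph has a spanning $k$-strong oriented subdigraph. We prove it up to an additive error $o(n)$, where $n$ is the number of vertices, with no assumption on the structure of the digraph. More generally, for every $m\ge2$, the arcs of every $m(k+o(n))$-strong digraph can be partitioned into $m$ spanning $k$-strong oriented subdigraphs. The factors $2$ and $m$ are best possible. The proof orients the digraph at random along short trails. Uncrossing gives suitable trails for any cross-free family of cuts, and Kakutani's fixed-point theorem gives one family whose trails serve all cuts at once.
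\end{abstract}

\section{Introduction}

Digraphs in this paper have no loops or parallel arcs, but they may have directed $2$-cycles. A digraph without $2$-cycles is {\bf oriented}, and an {\bf orientation} of a digraph is the result of deleting one arc from each $2$-cycle. Orienting an undirected graph is the special case of a {\bf symmetric} digraph, in which every arc lies in a $2$-cycle.

A digraph is {\bf $k$-arc-strong} if deleting fewer than $k$ arcs always leaves it strongly connected. Nash-Williams \cite{NW} proved that the graphs with a $k$-arc-strong orientation are exactly the $2k$-edge-connected ones. Jackson extended the sufficiency to all digraphs; see also Frank \cite{Frank}.

\begin{theorem}\cite{Jackson}\label{thm:jackson}
If a digraph is $2k$-arc-strong, then one of its orientations is $k$-arc-strong.
\end{theorem}

Zhou, Bang-Jensen, Zhou and Yan \cite{ZBZY} recently lowered $2k$ to $2k-1$ for semicomplete digraphs of order at least $2k+1$. The central open problem in this area is the vertex version of Theorem~\ref{thm:jackson}. A digraph on more than $k$ vertices is {\bf $k$-strong} if deleting fewer than $k$ vertices always leaves it strongly connected.

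\begin{conjecture}[Jackson and Thomassen \cite{Th89}]\label{conj:JT}
Every $2k$-strong digraph has a $k$-strong orientation.
\end{conjecture}

The case $k=1$ is due to Boesch and Tindell \cite{BT}. For symmetric digraphs, Thomassen \cite{Th15} settled $k=2$, and Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} showed that connectivity $320k^2$ suffices. Bai, Bang-Jensen and Yan \cite{BBY} reduced this to $(8+o(1))k^2$.

The results in the literature on digraphs that are not symmetric concern special classes. Connectivity $3k-2$ suffices for locally semicomplete digraphs when $k\ge2$ \cite{Guo}, $4k+1$ for extended semicomplete digraphs, and $5k$ for semicomplete split digraphs \cite{ZBZY2}. Closest to the present paper is the work of Bang-Jensen and Wei \cite{BW}. For $k\le0.09n$ and $n$ large, they proved that a digraph of order $n$ has a $k$-strong orientation if all its in- and out-degrees are at least $\lfloor(n+k-1)/2\rfloor$. For fixed $k$ they also obtained a sharp degree-sum condition.

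We prove Conjecture~\ref{conj:JT} for all digraphs up to an additive error $o(n)$. Logarithms are to base $2$, and we put
\[
\eps_n=2^{-\sqrt{\log n}/10}.
\]

\begin{theorem}\label{thm:orient}
There is an $n_0$ such that every $K$-strong digraph on $n\ge n_0$ vertices with $K\ge 2k+\eps_nn$ has a $k$-strong orientation.
\end{theorem}

Thus the conjecture is asymptotically true whenever $k/(\eps_nn)\to\infty$. This includes $k\ge n/(\log n)^C$ for any constant $C$. The theorem does not settle the conjecture, and it gives nothing close to the conjectured bound for fixed $k$.

Theorem~\ref{thm:orient} follows from the case $m=2$ of a stronger result, since a spanning oriented subdigraph extends to an orientation.

\begin{theorem}\label{thm:main}
There is an $n_0$ with the following property. Let $k\ge1$ and $m\ge2$, and let $D$ be a $K$-strong digraph on $n\ge n_0$ vertices with $K\ge m(k+\eps_nn/2)$. Then the arcs of $D$ can be partitioned into $m$ spanning $k$-strong oriented subdigraphs.
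\end{theorem}

Theorem~\ref{thm:main} can also be viewed as a vertex-connectivity counterpart of the problem of Bang-Jensen and Yeo \cite{BY} on decomposing a digraph into strong spanning subdigraphs.

\begin{remark}
The factor $2$ in Theorem~\ref{thm:orient} is optimal, even if all degrees are large. Join two complete digraphs, each of order at least $2k$, by $2k-1$ disjoint $2$-cycles (compare \cite[Remark 1.1]{ZBZY}). The result is $(2k-1)$-strong, and every orientation has fewer than $k$ arcs in one direction between the two parts. The factor $m$ in Theorem~\ref{thm:main} is optimal because the $K$th power of a directed cycle on more than $K$ vertices is $K$-strong and has out-degree $K$.
\end{remark}

\begin{remark}\label{rem:random}
Orienting the $2$-cycles independently at random does not work, even when $K$ is linear in $n$. Fix $r\ge2$, and take disjoint complete digraphs $U,U'$ of order $K+1$ with all arcs from $U'$ to $U$. Join them by $K$ disjoint paths, each consisting of $r$ $2$-cycles. Let every inner vertex of these paths dominate $U$ and be dominated by $U'$. This digraph is $K$-strong and has $(r+1)K+2$ vertices. In a random orientation only about $K/2^r$ of the paths lead from $U$ to $U'$.
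\end{remark}

Remark~\ref{rem:random} shows that whole paths must be oriented consistently, and different cuts may ask for incompatible paths. We show that a cross-free family of cuts can always be served by a single system of trails, which we orient at random. For any random orientation, uncrossing shows that the cuts which are worst in expectation form a cross-free family. This need not be the family we started with, so we use a fixed-point theorem to make the two agree.

Several ingredients have earlier sources. We uncross pairs of sets as Frank and Jord\'an \cite{FJ} do, and Claim~\ref{clm:skeleton} is in the spirit of Mader's work on critical arcs \cite{Mader}. Rounding by repeated halving along trails goes back to Gabow \cite{Gabow}, and local versions are used in distributed computing \cite{Fischer}. Claim~\ref{clm:container} is a container argument of the type introduced by Kleitman and Winston \cite{KW}. Randomly oriented paths and cycles appear in \cite{BW}. A fixed point resolves a comparable circularity in the proof of the thin tree conjecture \cite{OpenAI}.

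\section{Terminology and preliminaries}

We refer to \cite{BG} for standard terminology. Let $V$ be a set of $n$ vertices. For a digraph $H$ on $V$, let $\widehat A(H)\subseteq V\times V$ consist of the arcs of $H$ together with all loops $vv$. An element $uv$ of $V\times V$ has {\bf tail} $u$ and {\bf head} $v$.

A {\bf frame} is an ordered pair $F=(S,T)$ of subsets of $V$, which may be empty and may overlap. Its {\bf size} is $|F|=|S|+|T|$, and it {\bf spans} the elements of $S\times T$. A frame $(X,Y)$ lies {\bf inside} $F$ if $X\subseteq S$ and $Y\subseteq T$. For $F'=(S',T')$, write $F\preceq F'$ if $S\subseteq S'$ and $T\supseteq T'$. This is a lattice order, with
\[
F\wedge F'=(S\cap S',T\cup T'),\qquad F\vee F'=(S\cup S',T\cap T').
\]
A family of frames is {\bf cross-free} if any two members with $S\cap S'\ne\varnothing$ and $T\cap T'\ne\varnothing$ are comparable. A function $f$ on frames is {\bf submodular} if $f(F)+f(F')\ge f(F\wedge F')+f(F\vee F')$ for all $F,F'$.

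We have $|F|+|F'|=|F\wedge F'|+|F\vee F'|$. An element spanned by $F\wedge F'$ or $F\vee F'$ is spanned by $F$ or $F'$, and an element spanned by both of the former is spanned by both of the latter. In particular, the number $e_H(F)$ of arcs of $H$ spanned by $F$ is submodular.

For $\Pi\subseteq V\times V$, a frame is {\bf $\Pi$-free} if it spans no element of $\Pi$. Let $\alpha_\Pi(F)$ be the largest size of a $\Pi$-free frame inside $F$. Note that $(X,Y)$ is $\widehat A(H)$-free exactly when $X$ and $Y$ are disjoint and $H$ has no arc from $X$ to $Y$. Finally, let $\kappa_H(S,T)$ be the maximum number of vertex-disjoint directed paths in $H$ from $V\setminus T$ to $V\setminus S$, where paths of length zero are allowed.

\begin{lemma}\label{lem:menger}
We have $\kappa_H(F)=n-\alpha_{\widehat A(H)}(F)$. The function $\kappa_H$ is submodular, and removing one vertex from $S$ or from $T$ increases $\kappa_H(S,T)$ by at most one.
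\end{lemma}

\begin{proof}
A set $W$ meets all paths from $V\setminus T$ to $V\setminus S$ if and only if $V\setminus W$ has a partition into $X\subseteq S$ and $Y\subseteq T$ with no arc from $X$ to $Y$. So the formula is Menger's theorem. If $C,C'$ are free frames inside $F,F'$, then $C\wedge C'$ and $C\vee C'$ are free frames inside $F\wedge F'$ and $F\vee F'$. This gives submodularity. The last assertion is immediate from the formula.
\end{proof}

A family of sets is {\bf laminar} if any two members are disjoint or nested.

\begin{lemma}\label{lem:pair}
For every laminar family on a finite set there are disjoint pairs of elements such that each member of the family is a union of pairs and at most one further element.
\end{lemma}

\begin{proof}
Treat the members in order of increasing size. In each, pair up all but at most one of the elements that are still unpaired.
\end{proof}

Let $G$ be a loopless multigraph. A {\bf tie} at a vertex $v$ is a pair of edges incident with $v$. Suppose we are given a set of ties in which the ties at any one vertex are disjoint. Following the ties decomposes $E(G)$ into open and closed trails.

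Fix an integer $\ell\ge1$. Give each edge an independent {\bf seed}, consisting of a uniform rank in $[0,1]$ and an independent uniform $\rho\in\mathbb R/\mathbb Z$. A fixed reference direction of the edge receives the value $\rho$, and the other direction receives $\rho+\frac12$. The {\bf window} of an edge $e$ is the set of edges at distance at most $\ell$ from $e$ along its trail. The {\bf leader} of $e$ is the edge of least rank in its window, with equal ranks decided by a fixed order. A direction of $e$ determines a direction of the trail, and hence of the leader. The value of that direction of the leader is the {\bf phase} of the given direction of $e$. A tie is {\bf broken} if its two edges have different leaders.

\begin{lemma}\label{lem:phase}
\begin{enumerate}
\item[(a)] Every phase is uniform on $\mathbb R/\mathbb Z$, and the two phases of an edge differ by $\frac12$.
\item[(b)] If a tie at $v$ is not broken, then the direction of one of its edges into $v$ and the direction of the other out of $v$ have the same phase.
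\item[(c)] Each tie is broken with probability at most $2/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition. If the windows of two tied edges differ, then their union has more than $\ell$ edges and their symmetric difference has at most two. The tie is broken only if the least rank in the union lies in the symmetric difference.
\end{proof}

We also use two classical theorems. The first is Kakutani's theorem, applied to the map that sends $\lambda$ to the set of distributions supported on the minimizers of $\Phi_\lambda$.

\begin{theorem}[Kakutani \cite{Kakutani}]\label{thm:kakutani}
Let $\Omega$ be a finite nonempty set. For every probability distribution $\lambda$ on $\Omega$, let $\Phi_\lambda:\Omega\to\mathbb R$ be a function that depends continuously on $\lambda$. Then for some $\lambda$, every element of the support of $\lambda$ minimizes $\Phi_\lambda$.
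\end{theorem}

\begin{theorem}[McDiarmid \cite{McD}]\label{thm:mcd}
Let $Z$ be a function of $M$ independent random variables which changes by at most $c$ when one variable is changed. Then $\Pr(|Z-\E Z|\ge t)\le2\exp(-2t^2/(Mc^2))$ for all $t>0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Let $D=(V,A)$ be as in the theorem, with $n$ sufficiently large. Put
\[
q=2^{\lfloor\sqrt{\log n}/8\rfloor},\qquad s=\lceil n/q\rceil,\qquad L=2\log q,\qquad \ell=q^2,\qquad N=nq^3.
\]
Then $q\to\infty$, $q=n^{o(1)}$ and $10s\le\eps_nn/2$. Hence
\begin{equation}\label{eq:K}
K/m\ge k+10s,
\end{equation}
and in particular $m<q$.

Call a frame $(S,T)$ {\bf admissible} if $|S|,|T|\le n-K+2s$, and let $\Omega$ be the set of admissible frames. A subfamily of $\Omega$ is {\bf good} if it is cross-free and all its members satisfy $|S|,|T|\ge s$.

Write $\alpha=\alpha_{\widehat A(D)}$. For each $F\in\Omega$, fix an $\widehat A(D)$-free frame $C_F$ inside $F$ of size $\alpha(F)$. If both sets of $C_F$ are nonempty, then $|C_F|\le n-K$ because $D$ is $K$-strong. Otherwise $|C_F|\le n-K+2s$. Thus
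\begin{equation}\label{eq:cut}
n-|C_F|\ge K-2s\qquad(F\in\Omega).
\end{equation}

The proof has five parts. Claim~\ref{clm:skeleton} finds a sparse set of arcs that carries the paths needed by a good family. From these sets we build a random partition of $A$, which depends on a distribution $\lambda$ on $\Omega$. Claim~\ref{clm:served} shows that it serves the frames of large weight, and Claim~\ref{clm:fixed} chooses $\lambda$. Claims~\ref{clm:conc} and~\ref{clm:container} then let us pass from expectations to a single outcome.

\begin{claim}\label{clm:skeleton}
For every good family $\cF$ there is a set $\Pi(\cF)\subseteq\widehat A(D)$, with all in- and out-degrees at most $q$, such that the following hold for every $F=(S,T)\in\cF$, where $C_F=(X,Y)$.
\begin{enumerate}
\item[(i)] Every $uv\in\Pi(\cF)$ spanned by $F$ has $u\in X$ or $v\in Y$.
\item[(ii)] The number of elements of $\Pi(\cF)$ from a vertex $u$ to $T$ is at most one if $u\in X$, and at least one if $u\in S\setminus X$.
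\item[(iii)] The number of elements of $\Pi(\cF)$ from $S$ to a vertex $v$ is at most one if $v\in Y$, and at least one if $v\in T\setminus Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Pi\subseteq\widehat A(D)$ be minimal subject to $\alpha_\Pi(F)=\alpha(F)$ for all $F\in\cF$. Say that $e\in\Pi$ is {\bf critical} for $F_1\in\cF$ if some frame inside $F_1$ has size greater than $\alpha(F_1)$ and spans no element of $\Pi\setminus\{e\}$. Such a frame necessarily spans $e$, and we call it a {\bf witness}. By minimality, every element of $\Pi$ is critical for some member of $\cF$.

We first show that
\begin{equation}\label{eq:critical}
\text{distinct $uv,uw\in\Pi$ are never critical for comparable frames.}
\end{equation}
Suppose they are critical for comparable, possibly equal, frames $F_1,F_2$, with witnesses $C_i=(X_i,Y_i)$. Then $u\in X_1\cap X_2$, $v\notin Y_2$ and $w\notin Y_1$. So $C_1\vee C_2$ is $\Pi$-free, and $C_1\wedge C_2$ becomes $\Pi$-free when $u$ is removed from its first set. These two free frames lie inside $F_1\vee F_2$ and $F_1\wedge F_2$, which are $F_1$ and $F_2$ in some order. Their total size is at least $\alpha(F_1)+\alpha(F_2)+1$, a contradiction.

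By \eqref{eq:critical} and cross-freeness, distinct elements with tail $u$ are critical for frames whose second sets are disjoint. So $u$ has out-degree at most $n/s\le q$. The bound on in-degrees is symmetric.

Now let $uv\in\Pi$ be spanned by $F\in\cF$, and let it be critical for $F_1$ with witness $C_1$. Both $F$ and $F_1$ span $uv$, so they are comparable. Hence
\begin{equation}\label{eq:uncross}
|C_F\wedge C_1|+|C_F\vee C_1|>\alpha(F\wedge F_1)+\alpha(F\vee F_1).
\end{equation}
The two frames on the left span no element of $\Pi$ other than $uv$. If $u\notin X$ and $v\notin Y$, then both are $\Pi$-free, contrary to \eqref{eq:uncross}. This proves (i).

If $u\in X$, then $v\notin Y$, so $C_F\vee C_1$ is $\Pi$-free. By \eqref{eq:uncross}, $uv$ is then critical for $F\wedge F_1\in\cF$. The first set of this frame contains $u$, and its second set contains the nonempty set $T$. Any two such members of $\cF$ are comparable, so \eqref{eq:critical} shows that $uv$ is the only element from $u$ to $T$. If $u\in S\setminus X$, then $\Pi$ has an element from $u$ to $Y$, since otherwise $(X\cup\{u\},Y)$ would be $\Pi$-free. This proves (ii), and (iii) is symmetric.
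\end{proof}

Fix such a set $\Pi(\cF)$ and an ordering of it for each good family, and put $\Pi(\cF)=\varnothing$ for all other families. In every case $|\Pi(\cF)|\le nq$.

Let $\lambda$ be a probability distribution on $\Omega$. A {\bf $\lambda$-random family} is $\{F\in\Omega:\lambda(F)\ge\theta\}$, where $\theta$ is uniform on $(0,1/|\Omega|]$. We construct a random partition of $A$ in four steps. All random choices are independent. Every other choice at a vertex $u$ follows a fixed rule, which depends only on the family $\cF_u$ below and on the tokens currently incident with $u$.

\medskip\noindent\textbf{Step 1.}
For each $j=1,\ldots,N$, draw a $\lambda$-random family $\cF$ and a uniform $i\in\{1,\ldots,nq\}$. If $i\le|\Pi(\cF)|$, place {\bf token} number $j$ on the $i$th element of $\Pi(\cF)$. Then simultaneously discard all tokens at vertices that are incident with more than $q^5$ tokens. In addition, each vertex $u$ draws its own $\lambda$-random family $\cF_u$, which is replaced by $\varnothing$ if it is not good.

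\medskip\noindent\textbf{Step 2.}
Regard a token on $uv$ as an edge $u^+v^-$ of a bipartite multigraph on two copies of $V$. Perform the following round $L$ times, with new seeds each time.

For a vertex $u$, the sets $T$ with $(S,T)\in\cF_u$ and $u\in S$ form a laminar family. Use Lemma~\ref{lem:pair} to choose ties at $u^+$ so that, for each such $T$, the tokens from $u$ to $T$ consist of ties at $u^+$ and at most one further token. Choose ties at each $v^-$ symmetrically, using the sets $S$ with $(S,T)\in\cF_v$ and $v\in T$. Keep a token $u^+v^-$ if its direction from $u^+$ to $v^-$ has phase in $[0,\frac12)$, and discard it otherwise.

By Lemma~\ref{lem:phase}, each token survives a round with probability $\frac12$, and exactly one token of each unbroken tie survives.

\medskip\noindent\textbf{Step 3.}
The frames $(S,T)\in\cF_u$ with $u\in S\cap T$ form a chain. If some remaining token has head $u$, let $a(u)$ be the tail of such a token, chosen to lie in as many sets $S$ of this chain as possible. These sets are nested, so $a(u)\in S$ whenever there is a token from $S$ to $u$. Symmetrically, let $b(u)$ be the head of a token with tail $u$, chosen so that $b(u)\in T$ whenever $(S,T)$ is in the chain and there is a token from $u$ to $T$.

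Let $G$ be the underlying simple graph of $D$. If $a(u),u,b(u)$ are defined and distinct, tie the edges $a(u)u$ and $ub(u)$ of $G$ at $u$.

\medskip\noindent\textbf{Step 4.}
Give the edges of $G$ seeds, and compute phases with respect to these ties. Each arc of $D$ is a direction of an edge of $G$, so it has a phase. For $1\le i\le m$, let $D_i$ be the spanning subdigraph formed by the arcs with phase in $[\frac{i-1}m,\frac im)$. Let $H_i$ be the spanning subdigraph of $D_i$ formed by the arcs that carry a remaining token.

\medskip
The digraphs $D_1,\ldots,D_m$ partition $A$. They are oriented by Lemma~\ref{lem:phase}(a), since $m\ge2$. Define
\[
g_\lambda(F)=\E\,\kappa_{H_i}(F).
\]
This does not depend on $i$, because adding a constant to every $\rho$ in Step 4 preserves the distribution. By Lemma~\ref{lem:menger}, $g_\lambda$ is submodular. Moreover, $g_\lambda(F)$ is a polynomial in the probabilities with which a $\lambda$-random family takes its possible values. Hence it is continuous in $\lambda$.

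\begin{claim}\label{clm:served}
If the support of $\lambda$ is good and $\lambda(F)\ge1/|\Omega|$, then $g_\lambda(F)\ge K/m-6s$.
\end{claim}

\begin{proof}
Every $\lambda$-random family is good and contains $F$. Write $F=(S,T)$, $C_F=(X,Y)$ and $W=V\setminus(X\cup Y)$. All tokens satisfy Claim~\ref{clm:skeleton}(i) for $F$. We first show that those remaining after Step 2 nearly satisfy (ii) and (iii).

Put $\psi_u(z)=\max\{z-1,0\}$ for $u\in X$, and $\psi_u(z)=\max\{1-z,0\}$ for $u\in S\setminus X$. Let $y_u$ be the expected number of elements of $\Pi(\cF)$ from $u$ to $T$, for a $\lambda$-random family $\cF$. Claim~\ref{clm:skeleton} gives
\[
\psi_u(y_u)=0\quad\text{and}\quad\sum_{u\in S}y_u\le|X|+|Y|\le n.
\]
Let $c_{u,j}$ be the number of tokens from $u$ to $T$ after $j$ rounds of Step 2, and put $z_{u,j}=c_{u,j}/2^{L-j}$.

The number of tokens placed from $u$ to $T$ in Step 1 is binomial with mean $q^2y_u=2^Ly_u$. Its expected deviation from the mean is at most $q\sqrt{y_u}$. Given the position of one token, the expected number of other tokens at either of its ends is at most $2q^3$. By Markov's inequality, the token is discarded in Step 1 with probability at most $4/q^2$. Since $\sum_u\sqrt{y_u}\le n$, we obtain
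\begin{equation}\label{eq:start}
\sum_{u\in S}\E\,\psi_u(z_{u,0})\le\frac nq+\frac{4n}{q^2}.
\end{equation}

Now condition on everything before round $j$, and let $c=c_{u,j-1}$. Since $F\in\cF_u$, the tokens from $u$ to $T$ consist of $\lfloor c/2\rfloor$ ties at $u^+$ and at most one further token. Let $c'$ be $\lfloor c/2\rfloor$, plus one if there is such a token and it survives. Then $c'\in\{\lfloor c/2\rfloor,\lceil c/2\rceil\}$ has mean $c/2$. The function $x\mapsto\psi_u(x/2^{L-j})$ is affine between consecutive integers, so its expected value at $c'$ is $\psi_u(z_{u,j-1})$.

The difference $|c_{u,j}-c'|$ is at most the number of these ties that are broken, which has mean at most $c/\ell$. Therefore
\[
\E\,\psi_u(z_{u,j})\le\E\,\psi_u(z_{u,j-1})+\frac2\ell\,\E z_{u,j-1}.
\]
As $\E z_{u,j-1}\le y_u$, it follows from \eqref{eq:start} that
\[
\sum_{u\in S}\E\,\psi_u(c_{u,L})\le\frac nq+\frac{4n}{q^2}+\frac{2Ln}{q^2}\le2s.
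\]
Define the {\bf defect} as $\sum_{u\in S}\psi_u(c_{u,L})$ plus the symmetric sum over $T$ corresponding to (iii). Its expectation is at most $4s$.

Next, for each $w\in W$, we try to build a path through $w$. Its backward part starts at $w$ and moves against the direction of the remaining tokens. The current vertex $v$ will always lie in $W\cup X$. If $v\notin T$, the backward part is complete. Otherwise $v\in T\setminus Y$, and we proceed as follows.
\begin{itemize}
\item If there is no token from $S$ to $v$, the attempt fails.
\item Otherwise take the tail $u$ of such a token, with $u=a(v)$ if $v\in S$. By (i), $u\in X$. If there is more than one token from $u$ to $T$, the attempt fails. If not, move to $u$.
\end{itemize}
A vertex to which we move has exactly one token into $T$, and this token determines the vertex we came from. The starting vertices lie outside $X$. Hence no vertex is visited twice, either in one attempt or in two different attempts.

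Failures of the first kind therefore occur at distinct vertices, each contributing one to the defect. A vertex of $X$ with $c\ge2$ tokens into $T$ causes at most $c\le2(c-1)$ failures of the second kind. The forward parts are built symmetrically. They use $b$, move within $Y$, and end in $V\setminus S$. So the total number of failures is at most twice the defect.

When both parts for $w$ succeed, they form a directed path from $V\setminus T$ to $V\setminus S$ whose arcs carry tokens. These paths are disjoint. By \eqref{eq:cut}, their expected number is at least $K-10s$.

Every inner vertex $u$ of such a path lies in $S\cap T$. We check that the path enters $u$ from $a(u)$ and leaves to $b(u)$. For $u=w$ this holds by construction. For $u\in X$, the first statement holds by construction, and the second holds because $u$ has only one token into $T$. The case $u\in Y$ is symmetric. Thus consecutive edges of the path are tied in Step 3.

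In Step 4, the first arc of a path belongs to $H_i$ with probability $1/m$. If no tie on the path is broken, then all its arcs have the same phase. The expected number of broken ties in $G$ is at most $2n/\ell\le s$, and each lies on at most one of the paths. Paths of length zero always lie in $H_i$. Hence
\[
g_\lambda(F)\ge\frac{K-10s}m-s\ge\frac Km-6s.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:fixed}
There is a distribution $\lambda$ such that
\[
g_\lambda(F)\ge\frac Km-7s-\frac{e_D(F)}s\qquad\text{for every }F\in\Omega.
\]
\end{claim}

\begin{proof}
For $F=(S,T)$ put $r(F)=|S|-|T|$, and define
\[
\Phi_\lambda(F)=g_\lambda(F)+\frac{e_D(F)}s-\frac{r(F)^2}{n^4}.
\]
By Theorem~\ref{thm:kakutani}, there is a distribution $\lambda$ supported on the minimizers of $\Phi_\lambda$ over $\Omega$. We show that these minimizers form a cross-free family.

Let $(S,T)$ be a minimizer, and suppose that $u\in S$ has at least $s+1$ out-neighbours in $T$. Removing $u$ from $S$ keeps the frame admissible. It increases the first term of $\Phi_\lambda$ by at most $1$, decreases the second by at least $1+1/s$, and changes the third by at most $1/n^2$. This contradicts minimality. So each vertex of $S$ has at most $s$ out-neighbours in $T$. Likewise, each vertex of $T$ has at most $s$ in-neighbours in $S$.

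Let $F=(S,T)$ and $F'=(S',T')$ be minimizers with $S\cap S'\ne\varnothing\ne T\cap T'$. A vertex of $S\cap S'$ has at least $K-2s$ out-neighbours outside $T\cup T'$. A vertex of $T\cap T'$ has at least $K-2s$ in-neighbours outside $S\cup S'$. Thus $F\wedge F'$ and $F\vee F'$ are admissible.

Suppose that $F$ and $F'$ are incomparable. Then $r(F)$ and $r(F')$ lie strictly between $r(F\wedge F')$ and $r(F\vee F')$, and the two pairs of numbers have the same sum. Hence
\[
r(F\wedge F')^2+r(F\vee F')^2>r(F)^2+r(F')^2.
\]
Since $g_\lambda$ and $e_D$ are submodular, we get $\Phi_\lambda(F\wedge F')+\Phi_\lambda(F\vee F')<\Phi_\lambda(F)+\Phi_\lambda(F')$, a contradiction. So the minimizers are cross-free.

If some minimizer $F_0=(S,T)$ has $|S|<s$ or $|T|<s$, then Lemma~\ref{lem:menger} gives $g_\lambda(F_0)\ge n-|S|-|T|\ge K-3s$. Otherwise the support of $\lambda$ is good, and Claim~\ref{clm:served} applies to a frame $F_0$ of largest weight. In both cases some minimizer $F_0$ has $g_\lambda(F_0)\ge K/m-6s$. Consequently $\Phi_\lambda(F)\ge\Phi_\lambda(F_0)\ge K/m-7s$ for all $F\in\Omega$, which proves the claim.
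\end{proof}

From now on, $\lambda$ is the distribution given by Claim~\ref{clm:fixed}.

\begin{claim}\label{clm:conc}
For every frame $F$ and every $i$,
\[
\Pr\bigl(\kappa_{H_i}(F)<g_\lambda(F)-s\bigr)\le\exp(-n^{1/3}).
\]
\end{claim}

\begin{proof}
Steps 1--3 are determined by $N+n$ independent {\bf primary} variables. For each $j\le N$, one variable records the position of token $j$, if it is placed, and its seeds for all rounds. The other $n$ variables are the families $\cF_u$.

Compare two runs that differ in one primary variable and have the same seeds in Step 4. Call a vertex $u$ {\bf affected} at a given time if the runs differ in $\cF_u$ or in the tokens incident with $u$, including their positions and seeds. Changing one token can alter whether the bound $q^5$ is exceeded only at its at most four ends in the two runs. So at most $4+8q^5\le q^8$ vertices are affected after Step 1.

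Suppose that $h$ vertices are affected before a round of Step 2. Let $Z$ be the set of tokens incident with them in either run, so that $|Z|\le2q^5h$. The ties at unaffected vertices agree in the two runs. Hence a token whose window in the first run avoids $Z$ has the same window and the same fate in the second. Thus at most
\[
h+2(2\ell+1)|Z|\le q^8h
\]
vertices are affected after the round.

The same argument applies to Steps 3 and 4, with $Z$ the set of edges of $G$ that meet an affected vertex and carry a token in either run. If $h$ vertices are affected after Step 2, then the two versions of $H_i$ differ in at most $q^8h$ arcs. Therefore $\kappa_{H_i}(F)$ changes by at most
\[
q^{8(L+2)}=2^{16\log^2q+16\log q}\le n^{1/4+o(1)}.
\]

Let $\mu$ be the conditional expectation of $\kappa_{H_i}(F)$ given the primary variables. It satisfies the same bound on differences. Given the primary variables, $H_i$ depends only on the seeds of the at most $N$ edges of $G$ that carry a token. Changing one such seed changes at most $2(2\ell+1)$ arcs of $H_i$.

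Since $s=n^{1-o(1)}$ and $N=n^{1+o(1)}$, Theorem~\ref{thm:mcd} shows that each of the events $|\mu-g_\lambda(F)|\ge s/2$ and $|\kappa_{H_i}(F)-\mu|\ge s/2$ has probability at most $\exp(-n^{1/2-o(1)})$.
\end{proof}

There are too many frames for a union bound over all of them. The next claim provides a much smaller family that suffices.

\begin{claim}\label{clm:container}
There is a family $\mathcal C\subseteq\Omega$ of at most $(n+1)^{q^2}$ frames, each with $e_D(F)\le s^2$, that has the following property. Whenever $|X|,|Y|\ge s$ and $e_D(X,Y)\le2N$, some $(S,T)\in\mathcal C$ satisfies $|X\setminus S|+|Y\setminus T|\le s/2$.
\end{claim}

\begin{proof}
Put $t=s^2/n$. For $I\subseteq V$, let $T_I$ be the set of vertices with no in-neighbour in $I$. Let $S_I$ be the set of vertices with fewer than $t$ out-neighbours in $T_I$. Then $e_D(S_I,T_I)\le s^2$. Let $\mathcal C$ consist of the admissible frames $(S_I,T_I)$ with $|I|\le q^2$.

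Given $X$ and $Y$, let $X_0$ be the set of vertices of $X$ with at most $\sqrt n$ out-neighbours in $Y$. Then $|X\setminus X_0|\le2N/\sqrt n=o(s)$, so $X_0\ne\varnothing$. Start with $I=\varnothing$, and add a vertex of $X_0\setminus S_I$ to $I$ as long as there is one. Each addition removes at least $t$ vertices from $T_I$. So the process ends with $|I|\le n/t\le q^2$ and $X_0\subseteq S_I$. Moreover, $|Y\setminus T_I|\le q^2\sqrt n=o(s)$. This gives the required inequality.

It remains to check that $(S_I,T_I)$ is admissible. All out-degrees of $D$ are at least $K\ge t$, so $I\ne\varnothing$ and $|T_I|\le n-K$. Since $|T_I|\ge s/2$, some vertex of $T_I$ has at most $2s$ in-neighbours in $S_I$. Hence $|S_I|\le n-K+2s$.
\end{proof}

We can now complete the proof. With probability $1-o(1)$, the following hold for all $i=1,\ldots,m$.
\begin{enumerate}
\item[(A)] $\kappa_{H_i}(F)\ge K/m-9s$ for every $F\in\mathcal C$.
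\item[(B)] All in- and out-degrees of $D_i$ are at least $K/m-s$.
\item[(C)] If $X,Y$ are disjoint and $e_D(X,Y)>2N$, then $D_i$ has an arc from $X$ to $Y$.
\end{enumerate}
Property (A) follows from Claims~\ref{clm:fixed} and~\ref{clm:conc}, because $m|\mathcal C|\le\exp(n^{o(1)})$.

For (B) and (C), condition on the primary variables. The edges of $G$ that carry no token lie in no tie, so their phases are independent. At most $q^5$ edges at each vertex, and at most $N$ edges in all, carry a token. Thus (B) follows from Theorem~\ref{thm:mcd} and a union bound. A given pair $X,Y$ violates (C) for a given $i$ with probability at most $(1-1/m)^N\le e^{-nq^2}$, and there are at most $3^n$ pairs.

Fix an outcome satisfying (A), (B) and (C), and suppose that some $D_i$ is not $k$-strong. Then $V$ has a partition $X,W,Y$ with $X,Y\ne\varnothing$ and $|W|<k$ such that $D_i$ has no arc from $X$ to $Y$. By (B) and \eqref{eq:K}, we have $|X|,|Y|\ge s$. By (C), we have $e_D(X,Y)\le2N$.

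Take $F=(S,T)\in\mathcal C$ from Claim~\ref{clm:container}. The frame $(X\cap S,Y\cap T)$ lies inside $F$ and is $\widehat A(H_i)$-free. By Lemma~\ref{lem:menger} and \eqref{eq:K},
\[
\kappa_{H_i}(F)\le|W|+s/2<k+s\le K/m-9s,
\]
which contradicts (A). Hence $D_1,\ldots,D_m$ are all $k$-strong, and Theorem~\ref{thm:main} is proved.\hfill$\Box$

\section{Conclusion}

We have shown that a $K$-strong digraph of order $n$ has a $(K/2-o(n))$-strong orientation, and that it even splits into two oriented digraphs of this connectivity. So Conjecture~\ref{conj:JT} cannot fail by a constant factor when the connectivity is linear in the order. The exact conjecture remains open, including the case $k=2$.

The size of the error term is dictated by Step 2, where the influence of one random choice grows by a power of $q$ in each of $2\log q$ rounds. A less sensitive rounding procedure might give an error $n^{1-c}$. An error that depends on $k$ alone would also require a replacement for the union bound over $\mathcal C$.

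\begin{question}
Can the arcs of every $(2+o(1))k$-strong digraph, of any order, be partitioned into two spanning $k$-strong oriented subdigraphs?
\end{question}

\end{document}
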